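# Deciding Almost-Sure Termination of Affine Probabilistic Loops with Demonic Non-determinism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-path loops over real variables whose iterations combine an affine update, a demonic choice subject to linear constraints, and additive random noise. We ask:

1. qualitatively, whether the loop terminates with probability 1 from every state and under every scheduler;
2. quantitatively, how much noise is needed to force this.

Ranking supermartingales of a fixed form give only sufficient conditions. We give decision procedures for every dimension and every update matrix.

First, almost-sure termination is decidable for Gaussian noise when the demonic choices are bounded. Second, for arbitrary polyhedral choices, it is decidable for homogeneous loops with bounded noise. It is also decidable whether an arbitrary loop terminates almost surely under all admissible noise laws. Finally, for finitely supported noise and no non-determinism, we decide almost-sure termination at every noise amplitude except a single critical one. Removing this exception would solve the Positivity Problem for linear recurrence sequences.

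## 1 Introduction

**Affine Probabilistic Loops.** Linear updates perturbed by random samples describe random walks, queues, autoregressive processes and control systems. Chatterjee, Fu, Novotný and Hasheminezhad [4] studied the termination of such *affine probabilistic programs*. With unrestricted branching these programs simulate counter machines. As in the non-probabilistic theory, the natural place to seek a complete method is therefore the single-path loop.

**Qualitative and Quantitative Termination Questions.** The basic qualitative question is *almost-sure (a.s.) termination*. We ask it for all initial states, as is usual for linear loops, since fixing the initial state makes it Positivity-hard even without noise. Our quantitative question concerns the noise amplitude at which the answer changes.

**Non-determinism in Probabilistic Loops.** Abstraction replaces exact updates by linear constraints, which an adversary resolves. This demon observes the noise and can try to cancel it. Its corrections are limited by the same constraints that keep the loop running, and this interaction is the main difficulty.

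**Previous Results.**

- *Supermartingales.* Ranking supermartingales prove a.s. termination [3, 6]. Linear ones can be synthesized in polynomial time under demonic non-determinism, relative to a given invariant [4], and so can lexicographic ones [1]. These methods are incomplete. Complete proof rules exist [13], but they are not algorithms.
- *Loops without probability.* Termination over the reals is decidable for deterministic affine loops [17, 2]. For linear-constraint loops, decidability was shown in dimension two [9], and recently in every dimension by Karimov, Ouaknine and Worrell [12].
- *Loops with probability.* Almost-sure termination is decidable for loops with constant increments and one inequality as guard [8]. Finiteness of the expected runtime is decidable for a random choice between two commuting diagonalizable matrices [14]. Neither class has non-determinism.

**Our Focus.** We seek the probabilistic counterpart of [17] and [12], with no restriction on the dimension, the update matrix or the number of constraints.

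| Noise | No non-determinism | Bounded non-determinism | Arbitrary non-determinism |
|---|---|---|---|
| None | decidable [17, 2] | decidable [12] | decidable [12] |
| Gaussian | **decidable** | **decidable** | open |
| Bounded, homogeneous loop | **decidable** | **decidable** | **decidable** |
| All admissible laws at once | **decidable** | **decidable** | **decidable** |
| Finite support | **decidable except at one amplitude; Positivity-hard** | **Positivity-hard** | **Positivity-hard** |

*Table 1: Almost-sure termination of single-path loops. Bold entries are proved here.*

**Our Contributions.**

1. *Qualitative Questions.*

   *Envelopes.* For each constraint we compute how much slack it can have along noise-free trajectories, with matching upper and lower bounds (Theorem 1).

   *Algorithm.* We characterize when the demon can keep the noise within these envelopes (Theorem 3). This yields the decision procedures (Theorem 2).

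2. *Quantitative Questions.* For finitely supported noise and no non-determinism, we decide every non-critical amplitude, and show that the full problem is Positivity-hard (Theorem 4).

## 2 Preliminaries

### 2.1 Basic Notations

The generating function of a sequence is written with the corresponding capital letter, as in $W(z)=\sum_n w(n)z^n$. We write $F[n]$ for the $n$-th coefficient of $F$, and $\|F\|_1,\|F\|_2$ for the norms of its coefficient sequence.

For rational $F$, $\operatorname{ord}_\zeta F$ is the order of vanishing at $\zeta$. It is negative at a pole and $+\infty$ for $F=0$. For vectors and matrices we take the minimum over the entries. Row $i$ of a matrix $K$ is $K_i$, the rows in $J$ form $K_J$, and $\mathbf 1_i$ is the $i$-th unit vector.

### 2.2 Syntax of Affine Probabilistic Loops

A *loop* $\mathcal L$ has program variables $x\in\mathbb R^d$, choice variables $u\in\mathbb R^q$ and random variables $r\in\mathbb R^p$. It has the form

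$$\textbf{while}\ \ (\text{demon picks } u \text{ with } Gx+Hu+g\rhd 0)\ \ \textbf{do}\ \ x:=Ax+Bu+c+Cr\ \ \textbf{od}.$$

All coefficients are rational. There are $m$ constraints, and in each of them $\rhd$ is $\ge$ or $>$. Taking $p=0$ and the update $x:=u$ gives all linear-constraint loops.

The loop is *homogeneous* if $c=0$ and $g=0$. It has *bounded non-determinism* if $u$ is bounded on the set of pairs $(x,u)$ satisfying the constraints. This includes the case $q=0$.

**Definition 1.** The law of $r$ is *admissible* if it has mean zero, invertible covariance and finite moments of all orders, and is *completely mixable* [18]. The last condition means that, for some $\nu$, there is a coupling of $\nu$ copies of $r$ whose sum is zero. The law is *fully unbounded* if $h\cdot r$ is unbounded below for every real $h\neq0$.

Symmetric laws are completely mixable with $\nu=2$. So is every centred law with finite support and rational probabilities, for a suitable $\nu$: write it as the uniform law on a list, and shift the list cyclically. Rational means can be moved into $c$, and redundant coordinates can be dropped. Thus Gaussian, Laplace and uniform samples and biased coins are all covered. Gaussian and Laplace samples are fully unbounded.

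**Example 1.** For $\ell\in\{3,4\}$, the loop $\mathcal L_\ell$ has choice variables $u,v$ and constraints

$$-y\le x_1\le y,\qquad -v\le u\le v\le 1,\qquad f\ge0 .$$

Simultaneously it performs $x_j:=x_j+x_{j+1}$ for $j<\ell$, $x_\ell:=x_\ell+u$, $y:=y+1$ and $f:=f-v$, and it adds a sample $r$ to $x_2$. The demon must keep $x_1$ in a widening corridor, using a finite amount $f$ of fuel.

### 2.3 Semantics and Termination Questions

The samples $r_0,r_1,\dots$ are independent copies of $r$. A *scheduler* gives each $u_n$ as a Borel function of $r_0,\dots,r_{n-1}$. Seeing the samples, rather than only the states, gives it no more than private randomness, which can be fixed by Fubini's theorem.

An initial state and a scheduler define a *run* $x_{n+1}=Ax_n+Bu_n+c+Cr_n$. The run *survives* if every $(x_n,u_n)$ satisfies the constraints.

**Definition 2.** The loop is *a.s. terminating* if the probability of survival is 0 for every initial state and every scheduler.

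We add a variable $t$ with update $t:=t$ and constraint $t>0$, and replace $c,g$ by $ct,gt$. From now on the matrices refer to this homogeneous system, runs have $t=1$, and the letter $c$ denotes positive constants.

The *slack* of constraint $i$ is $w_i(n)=G_ix_n+H_iu_n$. With

$$E=G(\mathrm{Id}-zA)^{-1},\qquad T=H+zEB,\qquad D=EC,$$

the following identity of formal power series holds:

$$W=Ex_0+TU+zDR. \tag{1}$$

## 3 Envelopes of Loops

A *trajectory* is a solution of $x_{n+1}=Ax_n+Bu_n$, with any value of $t$. Let $\mathcal N$ be the set of slack sequences of trajectories that are non-negative in every coordinate at all times. It is a convex cone, closed under time shifts. Put $S_i(N)=\sum_{N/2\le n<2N}w_i(n)$.

**Theorem 1.** For each constraint $i$ one can compute a radius $\rho_i\in[0,\infty]$, algebraic if finite, and an integer $k_i\ge0$, which is 0 if $\rho_i\in\{0,\infty\}$. Call $i$ *fast* if $\rho_i<1$ and *slow* otherwise. For slow $i$ one can also compute a *degree* $a_i\in\mathbb Z\cup\{-\infty\}$. These data have the following properties.

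Every $w\in\mathcal N$ satisfies:

- **U1.** $W_i$ converges for $|z|<\rho_i$. If $0<\rho_i<\infty$, then $W_i(z)=O((\rho_i-z)^{-k_i})$ as $z\uparrow\rho_i$. If $\rho_i=\infty$, then $w_i$ is eventually zero.
- **U2.** For slow $i$, $S_i(N)$ is $O(N^{a_i+1})$ if $a_i\ge0$ and $o(N^{a_i+1})$ if $-\infty<a_i<0$. It decays faster than every power of $N$ if $a_i=-\infty$.

Each of the following bounds holds, for all large $n$, for some $w\in\mathcal N$:

- **L1.** $w_i(n)\ge n^{k_i-1}\rho_i^{-n}$ if $k_i\ge1$. If $k_i=0$, then $w_i(n)\ge z^{-n}$ for any prescribed $z>\rho_i$.
- **L2.** For slow $i$, $w_i(n)\ge n^{a_i}$ if $a_i\ge0$. If $-\infty<a_i<0$, then $w_i(n)\ge n^{a_i-\delta}$ for any prescribed $\delta>0$.

*Key proof idea.* The values of $W$ at a real point are constrained by a linear program with parameter $z$. We sweep $z$ upwards and remove a constraint when its optimum becomes unbounded. Residues of optimal solutions give the lower bounds. A second linear program, just to the right of $z=1$, gives the negative degrees. The proof is in Appendix A.

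**Remark 1.** The noise-free loop has a surviving run iff $\rho_i<\infty$ for every strict constraint. Necessity follows from U1. For sufficiency, add witnesses of L1, shift time, and rescale to $t=1$. For non-strict constraints, decidability of this question is the theorem of [12].

## 4 Qualitative Analysis

**Theorem 2.** The following problems are decidable.

1. Given a loop with bounded non-determinism, is it a.s. terminating under a fully unbounded admissible law, such as a Gaussian one?
2. Given a homogeneous loop, is it a.s. terminating under a bounded admissible law?
3. Given any loop, is it a.s. terminating under every admissible law?

In items 1 and 2 the answer is the same for all laws of the stated kind.

*Discussion and organization.* Section 4.1 gives an algebraic criterion for survival, and Section 4.2 tests it. The criterion shows that non-linear schedulers are not needed in these three problems.

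### 4.1 The Survival Criterion

A *response* is a matrix $K=D+TQ$ with $Q\in\mathbb C(z)^{q\times p}$. It is *causal* if $Q$ has no pole at 0. Suppose the demon answers the sample $r_n$ by adding $Q[l]r_n$ to $u_{n+1+l}$ for each $l\ge0$. By (1), that sample then contributes $K[l]r_n$ to $w(n+1+l)$.

**Definition 3.** A *base response* is a causal response such that:

- **B1.** $K_i=0$ for every slow $i$ with $a_i<0$.
- **B2.** For fast $i$, $K_i$ has no pole in $|z|<\rho_i$, and its poles on $|z|=\rho_i$ have order at most $k_i$.
- **B3.** For slow $i$, $K_i$ has no pole in $|z|<1$. If $a_i=0$, it has none on $|z|=1$ either.

It is *strong* if also $K_i=0$ whenever $a_i=0$.

**Definition 4.** Let $|\zeta|=1$ and $0<\theta\le1$. A response, causal or not, is *valid at* $(\zeta,\theta)$ if

$$a_i+\theta\left(\operatorname{ord}_\zeta K_i+\tfrac12\right)>0\qquad\text{for every slow } i \text{ with } K_i\ne0 .$$

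Intuitively, noise of frequency $\zeta$ that accumulates for $L=N^\theta$ steps moves slack $i$ by about $L^{-\operatorname{ord}_\zeta K_i-1/2}$. Validity says that this is below the envelope $N^{a_i}$.

We consider the following conditions.

- **C1.** The noise-free loop has a surviving run.
- **C2.** There is a base response. (**C2⁺**: there is a strong one.)
- **C3.** At every $(\zeta,\theta)$ some response is valid.

**Theorem 3.**

1. If $\mathcal L$ is not a.s. terminating under some admissible law, then C1, C2 and C3 hold.
2. If $\mathcal L$ has bounded non-determinism and is not a.s. terminating under some fully unbounded admissible law, then C2⁺ holds too.
3. If C1, C2⁺ and C3 hold, then $\mathcal L$ is not a.s. terminating under any admissible law.
4. If C1, C2 and C3 hold and $r$ is bounded and admissible, then $\mathcal L$ is not a.s. terminating under $\sigma r$, for all small $\sigma>0$.

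*Key proof idea.* For necessity, we couple runs so that their noise cancels, which transfers U1 and U2 to noisy runs. Resampling a single step then yields C2, and filtering a run at scale $N^\theta$ yields C3. For sufficiency, we splice finitely many responses, each acting on its own range of scales. The proof is in Appendix B.

### 4.2 Algorithm

Validity at $(\zeta,\theta)$ means $\operatorname{ord}_\zeta K_i\ge e_i(\theta)$ for all $i$. Here $e_i(\theta)$ is the least integer greater than $-a_i/\theta-\frac12$. It is $+\infty$ if $a_i=-\infty$, and we set it to $-\infty$ for fast $i$.

Thus C2 and C3 consist of *local problems*, which prescribe lower bounds on the orders of the rows of $\binom KQ$ at one point. A local problem at an algebraic point is decidable (Lemma 3). The local solutions for C2 can be glued (Lemma 4).

1. *Envelopes.* Compute the data of Theorem 1, and test C1 by Remark 1.
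2. *Base response.* Solve the linear equations B1 for $Q$ over $\mathbb Q(z)$. If they have no solution, C2 fails. A solution meets the other requirements except at its finitely many poles. Decide the local problems there. If all are solvable, glue them into a base response $K^0$. Test C2⁺ in the same way.
3. *Scales.* Let $Z$ be the set of poles on $|z|=1$ of the slow rows of $K^0$. At $\zeta\notin Z$, the response $K^0$ is valid for every $\theta$. At $\zeta\in Z$, it is valid on a computable interval $(0,\theta']$. On $[\theta',1]$ the vector $e(\theta)$ takes finitely many computable values. Decide the local problem for each of them.

*Proof of Theorem 2.* In item 1, the loop fails to terminate a.s. iff C1, C2⁺ and C3 hold, by Theorem 3(1–3). In item 3, the answer is negative iff C1, C2 and C3 hold, by Theorem 3(1,4). The same test settles item 2, because in a homogeneous loop rescaling $x$ and $u$ turns runs under $\sigma r$ into runs under $r$. ∎

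**Example 2.** In $\mathcal L_\ell$ all constraints are slow. The slacks $y\pm x_1$ have degree 1, the slacks $v\pm u$ have degree $-1$, and the others have degree 0. Condition C1 holds. If the demon responds with $Q_u$ on $u$ and with 0 on $v$, the rows for $v\pm u$ are $\pm Q_u$. The rows for $y\pm x_1$ are

$$\pm\left(\frac{z}{(1-z)^2}+\frac{z^\ell Q_u}{(1-z)^\ell}\right).$$

The choice $Q_u=0$ is a strong base response. It has $Z=\{1\}$ and is valid there for $\theta<2/3$. The choice $Q_u=-(1-z)^{\ell-2}z^{1-\ell}$ is valid for $\theta>2/(2\ell-3)$.

For $\ell=4$ these two ranges cover $(0,1]$. For $\ell=3$ and $\theta=2/3$, validity of the rows $v\pm u$ forces $\operatorname{ord}_1Q_u\ge2$. This leaves a double pole in the corridor rows, so C3 fails. Hence $\mathcal L_3$ is a.s. terminating under every admissible law, and $\mathcal L_4$ under none.

**Remark 2.** The boundedness assumption in Theorem 2(1) is needed for independence of the law. Take the constraints $-u\le x\le u$ and $s\ge0$, with updates $x:=r$ and $s:=s+1-u$. For Gaussian $r$, this loop is a.s. terminating iff $\mathbb E|r|\ge1$.

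## 5 Quantitative Analysis

**Theorem 4.** Consider loops with $q=0$, and admissible $r$ with finite support, rational values and rational probabilities.

1. Each instance has a critical amplitude $\sigma^*\in[0,\infty]$. Under $\sigma r$ with $\sigma>0$, the loop is a.s. terminating if $\sigma>\sigma^*$, and is not if $\sigma<\sigma^*$. One algorithm halts with the correct answer for all instances and all positive rational $\sigma\ne\sigma^*$.
2. The Positivity Problem reduces to the complement of a.s. termination, already for one fair coin and one inequality.

Item 1 is proved in Appendix C. The Positivity Problem asks whether all terms of a rational linear recurrence sequence are non-negative. Its decidability is a long-standing question [16].

*Proof of item 2.* After multiplying it by a geometric sequence, we may write the sequence as $s_l=\alpha^{\mathsf T}A^l\beta$, where $A$ has spectral radius below 1. Then $S=\sum_l s_l$ is a computable rational. Take the guard $\alpha^{\mathsf T}x+S\ge0$ and the update $x:=Ax+\beta r$, with $r$ uniform on $\{-1,1\}$.

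If all $s_l\ge0$, every run from $x_0=0$ survives. Otherwise $\sum_l|s_l|>S$, so some $L$ satisfies $\sum_{l<L}|s_l|-\sum_{l\ge L}|s_l|>S$. Almost surely there are infinitely many $n$ with $s_lr_{n-1-l}=-|s_l|$ for all $l<L$. Since $A^nx_0\to0$, the guard fails at every sufficiently late such $n$. ∎

## 6 Related Work

The closest result is [12]. Its proof also removes the fastest-growing constraints first and uses summability of the remaining slacks, and Appendix A shares that outline. The noisy problem needs more than the existence of a run: it needs exact envelopes for each constraint, including polynomial decay rates.

Responses with vanishing rows and restricted poles come from disturbance decoupling in control theory [20], whose approximate form was studied by Willems [19]. Lemma 2 adapts the proof of Pringsheim's theorem. The reduction in Theorem 4 is close in spirit to the hardness results for linear control in [7].

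Almost-sure termination of general programs is $\Pi^0_2$-complete [11]. Incomplete methods for polynomial probabilistic loops appear in [15], and deterministic integer loops are treated in [10].

## 7 Conclusion and Future Work

We obtained decision procedures for a.s. termination of single-path affine loops with noise and demonic choice. Three questions remain.

- When C1–C3 hold but C2⁺ fails, the answer can depend on the law. We settle this case only in the settings of Theorems 2 and 4.
- We have not analysed the complexity of the algorithm.
- Finite expected termination time appears to need other tools. Already for random walks in cones, it depends on a Dirichlet eigenvalue [5].

## A Proofs for Section 3

Linear programming duality holds over every ordered field. So does Stiemke's lemma: either a subspace contains a non-zero non-negative vector, or its annihilator contains a strictly positive vector.

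We use both over $\mathbb R(z)$, ordered by the sign just left or just right of a point, or near $+\infty$. An optimal primal-dual pair, or an unbounded ray, is described by finitely many sign conditions. It therefore remains one when a nearby real $z$ on that side is substituted.

For a set $J$ of constraints, $i\in J$, and $z>0$ with $\mathrm{Id}-zA$ invertible, define

$$M_i^J(z)=\sup\{V_i : V=E(z)x+T(z)U,\ \|x\|_\infty\le1,\ U\in\mathbb R^q,\ V_l\ge0\text{ for }l\in J\}.$$

Just left of any point, $M_i^J$ is either identically infinite or a rational function. Let $Z_i^J$ be the set of $\rho>0$ such that $M_i^J$ is not bounded as $z\uparrow\rho$, and let $Z^J=\bigcup_{i\in J}Z^J_i$. By quantifier elimination over the reals, these semialgebraic sets and the pole orders at algebraic points are computable.

**Lemma 1.**

(a) Let $w\in\mathcal N$, and suppose that $W_J$ converges on $|z|<\rho$. Then $W_i(z)\le\max(1,\|x_0\|_\infty)M_i^J(z)$ for all but finitely many $z\in(0,\rho)$.

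(b) Let $\rho\in Z_i^J$. Let $k$ be the pole order of $M_i^J$ left of $\rho$, or 1 if $M_i^J$ is infinite there. Then some trajectory has all its slacks of the form (polynomial in $n$)$\cdot\rho^{-n}$, is eventually non-negative on $J$, and eventually satisfies $w_i(n)\ge n^{k-1}\rho^{-n}$.

*Proof.* (a) By (1), every rational row vector $y$ with $yT_J=0$ annihilates $W_J-E_Jx_0$. For all but finitely many $z$, a basis of these $y$ specializes to a basis of the left kernel of $T_J(z)$. Hence $W_J(z)=E_J(z)x_0+T_J(z)U$ for some real $U$. Now rescale.

(b) Take a rational solution $x(z),U(z),V(z)$, feasible left of $\rho$, with $V_i=M_i^J$. In the infinite case take $V_i\ge1/(\rho-z)$. Put $X=(\mathrm{Id}-zA)^{-1}(x+zBU)$ and

$$(x_n,u_n,w(n))=-\operatorname{Res}_{z=\rho}\,(X,U,V)(z)\,z^{-n-1}.$$

The function $X-z(AX+BU)=x(z)$ is bounded left of $\rho$, so it has no pole there. Therefore $x_{n+1}=Ax_n+Bu_n$.

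Let $l\in J$. If $V_l$ has no pole at $\rho$, then $w_l=0$. Otherwise $V_l\sim c(\rho-z)^{-j}$ with $c>0$ and $j\ge1$, and $w_l(n)\sim c'n^{j-1}\rho^{-n}$ with $c'>0$. Scaling gives the claim. ∎

**Lemma 2.** Let $\rho\ge0$, and let $W_l$ be finitely many power series with non-negative coefficients and $W_l(\rho)<\infty$. Let $y_l$ be rational functions that are positive just right of $\rho$, put $b_l=\operatorname{ord}_\rho y_l$, and let $f$ be rational.

(a) If $\rho>0$ and $\sum_l y_lW_l=f+O((\rho-z)^k)$ as $z\uparrow\rho$, then $W_l^{(j)}(\rho)<\infty$ for all $l$ and all $j\le k-b_l$.

(b) If $\sum_l y_lW_l=f$ as formal Laurent series, then every $W_l$ has radius of convergence greater than $\rho$.

*Proof.* (a) Let $m_l\le\infty$ be the supremum of the $j$ with $W_l^{(j)}(\rho)<\infty$. If $m_l$ is finite, write

$$W_l=P_l+(z-\rho)^{m_l+1}F_l,$$

where $P_l$ is the Taylor polynomial of degree $m_l$ at $\rho$. The divided difference $F_l$ is a power series with non-negative coefficients. By monotone convergence, $F_l\to+\infty$ and $(\rho-z)F_l\to0$ as $z\uparrow\rho$. If $m_l=\infty$, then $W_l$ agrees with a polynomial to any prescribed order.

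Suppose that $s=\min_l(b_l+m_l+1)\le k$. Move the polynomial parts to the right-hand side and divide by $(z-\rho)^s$. The terms attaining the minimum tend to $+\infty$ and are $o(1/(\rho-z))$. The other terms on the left, and the error term, are bounded. So some rational function tends to infinity but is $o(1/(\rho-z))$, which is impossible. Hence $m_l\ge k-b_l$.

(b) By (a), or trivially if $\rho=0$, each $W_l$ has a formal Taylor series in $\varepsilon=z-\rho$ with non-negative coefficients. The identity holds for these series.

Write $y_l=\varepsilon^{b_l}\sum_jh_{l,j}\varepsilon^j$ with $h_{l,0}>0$. For large $c$, every sum $c^n\sum_{j\le n}h_{l,j}c^{-j}$ is positive. These sums are the coefficients of $y_l/(1-c\varepsilon)$.

After dividing the identity by $1-c\varepsilon$, all terms on the left therefore have non-negative coefficients, and the right-hand side converges near $\varepsilon=0$. Thus each Taylor series converges at some $\varepsilon>0$. By Tonelli's theorem its sum is $W_l(\rho+\varepsilon)$. ∎

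**Proof of Theorem 1.**

*Step 1: radii.* We maintain a set $J$ and a number $\rho$. Initially $J$ contains all constraints and $\rho=0$. The invariant is:

- $W_l(\rho)<\infty$ for all $l\in J$ and $w\in\mathcal N$;
- each $j\notin J$ has received data satisfying U1 and L1, with $\rho_j\le\rho$.

Suppose that $\tau>\rho$ lies in $Z_i^J$. By L1 for the removed constraints, some member of $\mathcal N$ is eventually at least $z^{-n}$ outside $J$, where $\rho<z<\tau$. Adding it to the trajectory of Lemma 1(b) makes all slacks eventually non-negative. After shifting and scaling, the lower bound of Lemma 1(b) is thus attained in $\mathcal N$.

While $J\neq\emptyset$, let $\rho'=\inf(Z^J\cap(\rho,\infty))$.

*Case $\rho'=\rho$.* Some $Z_i^J$ accumulates at $\rho$ from the right. Set $(\rho_i,k_i)=(\rho,0)$ and remove $i$. The invariant gives U1, and the observation above gives L1.

*Case $\rho'>\rho$.* We claim that $W_J$ converges on $|z|<\rho'$ for every $w\in\mathcal N$. Otherwise let $\tau\in[\rho,\rho')$ be the least radius of convergence of its coordinates. Then $W_J(\tau)$ is finite, by the invariant if $\tau=\rho$ and by Lemma 1(a) otherwise.

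Order $\mathbb R(z)$ right of $\tau$. No vector $T_JU$ is non-negative and non-zero, since otherwise an interval right of $\tau$ would lie in $Z^J$. Stiemke's lemma gives $y>0$ with $yT_J=0$, so that $yW_J=yE_Jx_0$. Lemma 2(b) now contradicts the choice of $\tau$. This proves the claim.

If $\rho'<\infty$, then each $M_i^J$ is finite just left of $\rho'$, by the definition of $\rho'$. For every $i$ with $\rho'\in Z_i^J$, set $\rho_i=\rho'$, let $k_i$ be the pole order, and remove $i$. Then set $\rho:=\rho'$. Lemma 1 and the observation above preserve the invariant. If nothing was removed, the next round falls into the first case. So the procedure terminates.

If $\rho'=\infty$, apply Stiemke's lemma at $+\infty$. The identity $yW_J=yE_Jx_0$ shows that each $W_l$ with $l\in J$ grows at most polynomially on the positive axis. Its coefficients are non-negative, so it is a polynomial. Give all of $J$ the data $(\infty,0)$ and stop.

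*Step 2: degrees.* Now let $J$ be the set of slow constraints. For $j\in J$, put $\kappa_j=k_j$ if $\rho_j=1$, and $\kappa_j=0$ otherwise. Then $W_j=O((1-z)^{-\kappa_j})$ as $z\uparrow1$.

If $\kappa_j\ge1$, set $a_j=\kappa_j-1$. Then L2 is L1, and U2 follows by evaluating $W_j$ at $1-1/N$.

Let $J_0=\{j\in J:\kappa_j=0\}$ and $\varepsilon=z-1$, and order $\mathbb R(z)$ right of 1. For $i\in J_0$, compute

$$\Phi_i=\max\{V_i: V=TU,\ \ |V_j|\le\varepsilon^{1-\kappa_j}\ (j\in J),\ \ V_l\ge0\ (l\in J_0)\}.$$

Set $a_i=-\operatorname{ord}_1\Phi_i$. This is at most $-1$, because $0\le\Phi_i\le\varepsilon$.

Duality gives rational row vectors $y,\lambda,\mu$ indexed by $J$ such that

$$\mathbf 1_i+\lambda=y+\mu,\qquad yT_J=0,\qquad \sum_j|\mu_j|\varepsilon^{1-\kappa_j}=\Phi_i,$$

where $\lambda\ge0$ is supported on $J_0$. Suppose that $a_i$ is finite. Then $\operatorname{ord}_1\mu_j\ge\kappa_j-a_i-1$, so every $w\in\mathcal N$ satisfies

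$$(\mathbf 1_i+\lambda)W_J=yE_Jx_0+O((1-z)^{-a_i-1})\qquad(z\uparrow1).$$

Since $\operatorname{ord}_1(1+\lambda_i)\le0$, Lemma 2(a) gives $\sum_n n^{-a_i-1}w_i(n)<\infty$. This implies U2. If $a_i=-\infty$, then $\mu=0$, and the same argument shows that all moments of $w_i$ are finite.

*Step 3: L2 for negative degrees.* Add the optimal solutions $U$ over all $i\in J_0$, and put $V=TU$ and $X=(\mathrm{Id}-zA)^{-1}zBU$. Just right of 1 we have $V_i\ge\Phi_i\ge0$ for $i\in J_0$, and $V_j=O(\varepsilon^{-a_j})$ for $j\in J\setminus J_0$. For each fixed $z\neq0$ that is not a pole, $(X,U)(z)z^{-n}$ is a complex trajectory.

We may assume $0<\delta<1$. Integrate these trajectories against $(1-z)^{\delta-1}dz$ along a small circle $|z-1|=\varepsilon_0$, with the branch cut on $[1,\infty)$. The jump across the cut is a non-zero constant times $\varepsilon^{\delta-1}$. Divide by this constant and take real parts.

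For $i\in J_0$, the function $V_i$ has no pole at 1. Collapsing the contour onto the cut gives

$$w_i(n)=\int_0^{\varepsilon_0}V_i(1+\varepsilon)(1+\varepsilon)^{-n}\varepsilon^{\delta-1}\,d\varepsilon .$$

This is non-negative, and for large $n$ it is at least $cn^{a_i-\delta}$ if $a_i$ is finite.

For the other rows, deform the contour to a circle of radius $1/n$ together with the two sides of the cut. This gives $w_j(n)=O(n^{a_j-\delta})$ for $j\in J\setminus J_0$, and polynomial bounds for fast $j$. Adding witnesses of L1 makes these rows eventually non-negative. Shift and scale. ∎

## B Proofs for Section 4

### B.1 Local Problems

**Lemma 3.** Let $\Lambda\subseteq\mathbb C(z)^n$ be a subspace, $v\in\mathbb C(z)^n$, $\zeta\in\mathbb C$ and $e_i\in\mathbb Z\cup\{\pm\infty\}$. Exactly one of the following holds.

(a) Some $v'\in v+\Lambda$ has $\operatorname{ord}_\zeta v'_i\ge e_i$ for all $i$.

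(b) Some $y$ annihilating $\Lambda$ has $yv\ne0$, has $y_i=0$ whenever $e_i=-\infty$, and has $\operatorname{ord}_\zeta y_i+e_i>\operatorname{ord}_\zeta(yv)$ whenever $e_i$ is finite.

For algebraic data, one can decide which alternative holds.

*Proof.* They cannot both hold, because $yv=\sum_i y_iv'_i$.

Pass to the quotient by $\Lambda$ and by the vectors $\mathbf 1_i$ with $e_i=-\infty$. Let $\mathcal O$ be the ring of rational functions with no pole at $\zeta$. Let $\mathcal M$ be the $\mathcal O$-module generated by the vectors $(z-\zeta)^{e_i}\mathbf 1_i$ with $e_i$ finite. Alternative (a) says that $v\in\mathcal M$.

The module $\mathcal M$ is finitely generated and torsion-free over a principal ideal domain, hence free. Extend a basis of it to a basis of the quotient space. If $v\notin\mathcal M$, then some coordinate functional $y$ either vanishes on $\mathcal M$ but not on $v$, or maps $\mathcal M$ into $\mathcal O$ but has $yv\notin\mathcal O$. This gives (b).

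The argument also works over $\overline{\mathbb Q}(z)$, so one can search for both witnesses in parallel. ∎

We apply Lemma 3 to each column of $\binom KQ$. An unsolvable local problem then yields row vectors $(y,y')$ with $yT+y'=0$ and $f=yD\ne0$. The conditions in (b) hold with $\operatorname{ord}_\zeta f$ on the right-hand side.

**Lemma 4.** (a) For every rational matrix $\Delta$, point $\zeta$ and integer $P$, there is a polynomial $\chi$ such that $\chi\Delta$ has no pole in $\mathbb C\setminus\{\zeta\}$ and $\operatorname{ord}_\zeta((1-\chi)\Delta)\ge P$.

(b) If the requirements of Definition 3 can be met at each point separately, with B1 included each time, then there is a real base response. The same holds for strong base responses.

*Proof.* Part (a) is the Chinese remainder theorem.

For (b), take any response whose prescribed rows vanish. All other requirements are non-positive lower bounds on orders, so they can fail only at its finitely many poles. At each such pole $\zeta$, let $\Delta$ be the difference between a local solution and this response, including the rows of $Q$. Add $\chi\Delta$, with $P=0$. This repairs $\zeta$, creates no pole elsewhere, and keeps the prescribed rows zero. Finally take real parts of all coefficients. The requirements are invariant under conjugation. ∎

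### B.2 Necessity: Theorem 3(1,2)

Assume that $\mathcal L$ is not a.s. terminating. Call a run *good* if it survives and its slacks satisfy U1 and U2.

**Lemma 5.** C1 holds. For every $\eta>0$, some initial state and scheduler produce a good run with probability greater than $1-\eta$.

*Proof.* By Lévy's 0–1 law, the conditional probability of survival given $r_0,\dots,r_{n-1}$ tends to 1 on almost every surviving run. Restarting after a suitable history, we obtain survival probability greater than $1-\eta/\nu$, where we may assume $\eta<1$.

Drive $\nu$ runs by independent repetitions of the zero-sum coupling of Definition 1. With probability greater than $1-\eta$, all of them survive. Their average is then a surviving noise-free run, which proves C1. Its slack $\bar w$ lies in $\mathcal N$. The first run satisfies $0\le w\le\nu\bar w$, so it is good. ∎

The rows of $K$ correspond to slacks, and the rows of $Q$ correspond to choice variables.

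**Lemma 6.** Let $|\zeta|<1$, and let $I$ be a set of rows of $\binom KQ$. Consider the local problem at $\zeta$ that requires the rows in $I$ to vanish, and imposes causality, B2 and B3 on the other rows. If it is unsolvable, then there are $h\in\mathbb C^p\setminus\{0\}$ and $\kappa>0$ with the following property.

Suppose that two good runs, with the same initial state and scheduler, have samples that differ only at time $n$, by a vector $\delta$. Then $|h\cdot\delta|\le\kappa\Theta$, where $\Theta$ is the supremum of the absolute differences of the two runs, over the rows in $I$ and the times after $n$.

*Proof.* We may assume $\Theta<\infty$. Take $(y,y')$ from Lemma 3, scaled so that $\operatorname{ord}_\zeta f=0$, and put $h=f(\zeta)$.

From time $n+1$ on, the difference of the two runs is a trajectory starting at $C\delta$. Its generating functions therefore satisfy

$$y\,\Delta W+y'\,\Delta U=f\delta .$$

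Let $\Psi$ be the part of the left-hand side that comes from the rows in $I$. These rows have coefficients bounded by $\Theta$. So $\Psi$ is meromorphic in the unit disc, and $|\Psi|\le\kappa\Theta$ on a fixed small circle around $\zeta$.

If $\zeta=0$, the other rows contribute only positive powers of $z$. Hence $h\cdot\delta$ is the constant Laurent coefficient of $\Psi$.

If $\zeta\ne0$, the only other rows that occur are slack rows with finite bound $e_i$. By U1, each converges on $|z|<|\zeta|$ and is $O(|z-\zeta|^{e_i})$ as $z\to\zeta$ radially. Since $\operatorname{ord}_\zeta y_i+e_i\ge1$, their contributions tend to 0. Hence $\Psi$ has radial limit $h\cdot\delta$, and so is analytic at $\zeta$ with that value.

In both cases $h\cdot\delta$ is the mean of $\Psi$ over the small circle. ∎

*C2 inside the disc.* Let $I$ consist of the slow constraints with $a_i<0$, and suppose that the local problem at some $|\zeta|<1$ is unsolvable. The covariance is invertible, so for an independent copy $r'$ there is $\beta>0$ with

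$$\alpha:=\mathbb P(|h\cdot(r-r')|>\beta)>0 .$$

On good runs, $w_i(n)\to0$ for $i\in I$. By Lemma 5 we can choose a state, a scheduler and a time $n$ such that, with probability greater than $1-\alpha/2$, the run is good and $w_i\le\beta/\kappa$ after time $n$ for all $i\in I$.

Now resample $r_n$. With positive probability, both runs have these properties and $|h\cdot\delta|>\beta$. This contradicts Lemma 6.

*C3.* Suppose that no response is valid at $(\zeta,\theta)$. Since $e(\theta)$ is constant near $\theta=1$, we may assume $\theta<1$.

Lemma 3 gives $y$, supported on slow rows, with $yT=0$ and $f=yD\neq0$. After multiplying by a polynomial, we may assume that $y$, $yE$ and $f$ are polynomials. Put $b=\operatorname{ord}_\zeta f$, and put $b_i=\operatorname{ord}_\zeta y_i$ for $y_i\ne0$. For finite $a_i$ we have $b-b_i<e_i(\theta)$, that is,

$$a_i+\theta\left(b-b_i+\tfrac12\right)\le0. \tag{2}$$

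In particular, $b-b_i+\frac12\le-\frac12$ whenever $a_i\ge0$.

Define the averaging filter

$$\varphi_L(z)=\frac1L\sum_{l<L}(z/\zeta)^l .$$

It satisfies $\|\varphi_L\|_1=1$ and $\|(1-z/\zeta)\varphi_L\|_1=2/L$. Fix $P\ge\max_i b_i$. Then $\|y_i\varphi_L^P\|_1=O(L^{-b_i})$. Also $|\varphi_L|\ge\frac12$ on the arc $|\arg(z/\zeta)|\le1/L$, so Parseval's identity gives

$$s_L:=\|f\varphi_L^P\|_2\ge cL^{-b-1/2}.$$

Let $L=\lceil\lambda N^\theta\rceil$, for a constant $\lambda\ge1$ to be chosen. For large $N$ and $N\le n<2N$, identity (1) gives

$$\xi_n:=(zf\varphi_L^PR)[n]=\sum_i(y_i\varphi_L^PW_i)[n].$$

Put $Y_N=\sum_{N\le n<2N}|\xi_n|$. We bound it from both sides.

Each $\xi_n$ is a sum of independent centred terms, with $\mathbb E|\xi_n|^2\asymp s_L^2$ and $\mathbb E|\xi_n|^4=O(s_L^4)$. By Hölder's inequality, $\mathbb E|\xi_n|\ge cs_L$. Hence $\mathbb EY_N\ge cNs_L$, while $\mathbb EY_N^2=O(N^2s_L^2)$. The Paley–Zygmund inequality gives $c_1,\alpha>0$, independent of $\lambda$ and of the scheduler, such that

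$$\mathbb P\left(Y_N\ge c_1NL^{-b-1/2}\right)\ge\alpha$$

for all large $N$. So with probability at least $\alpha$, this event occurs for infinitely many $N$.

On the other hand, $L=o(N)$, so on good runs $Y_N\le c_2\sum_iL^{-b_i}S_i(N)$ for large $N$. By (2) and U2, the rows with $a_i<0$ vanish in the limit, and

$$\limsup_N\frac{Y_N}{NL^{-b-1/2}}\le c_2\lambda^{-1/2}\sum_{i:\,a_i\ge0}\limsup_N\frac{S_i(N)}{N^{a_i+1}} .$$

The last sum is finite on good runs and does not depend on $\lambda$. By Lemma 5 we can choose a state, a scheduler, and then $\lambda$, so that with probability greater than $1-\alpha$ the run is good and the right-hand side is below $c_1$. This is a contradiction.

*C2 on the circle.* Suppose that the local problem of Definition 3 is unsolvable at some $|\zeta|=1$. Its witness $y$ from Lemma 3 vanishes on the fast rows and on the rows with $a_i>0$. We have $e_i(\theta)=0$ if $a_i=0$, and $e_i(\theta)\to+\infty$ as $\theta\to0$ if $a_i<0$. So the same $y$ refutes C3 for small $\theta$, a contradiction.

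Lemma 4(b) now gives C2, which proves Theorem 3(1).

*C2⁺.* Assume bounded non-determinism and a fully unbounded law. We show that $D$, the response with $Q=0$, is a strong base response.

Apply Lemma 6 with $I$ the set of rows of $Q$. On surviving runs, $\Theta$ is at most a fixed constant, whereas $|h\cdot(r-r')|$ is unbounded. Lemma 5 and resampling again rule out an unsolvable local problem. So $D$ satisfies B2, and its slow rows have no pole in $|z|<1$.

It remains to show that $D_i=0$ whenever $a_i\le0$. Otherwise let $h=G_iA^lC$ be its first non-zero coefficient, and put $\mu_n=G_iA^{l+1}x_n$. Since the choices are bounded, surviving runs satisfy

$$|w_i(n+l+1)-\mu_n-h\cdot r_n|\le M$$

for a constant $M$. Given $r_0,\dots,r_{n-1}$, survival therefore requires $h\cdot r_n\ge-\mu_n-M$.

On almost every surviving run, the conditional probability of survival tends to 1. As $h\cdot r$ is unbounded below, this forces $\mu_n\to+\infty$. The strong law of large numbers then gives $S_i(N)/N\to\infty$. This contradicts U2 on good runs, and proves Theorem 3(2). ∎

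### B.3 Sufficiency: Theorem 3(3,4)

Let $K^0$ be a real base response, strong in the case of item 3. Let $Z$ be as in Section 4.2.

*Step 1: finitely many responses.* At each $\zeta\in Z$, any response is valid on a relatively open interval of $(0,1]$, and $K^0$ is valid for all small $\theta$. By C3 and compactness there is $s\ge1$ with the following property, where $\theta_j=j/(s+1)$. The response $K^{\zeta,0}:=K^0$ is valid on $(0,\theta_1]$, and for $1\le j\le s$ some response $K^{\zeta,j}$ is valid on $[\theta_j,\theta_{j+1}]$.

By Lemma 4(a), we may assume that $K^{\zeta,j}-K^0$ and $Q^{\zeta,j}-Q^0$ have no pole other than $\zeta$. Validity is preserved when the order $P$ in that lemma is large.

Choose $0<\gamma\le\theta_1/2$ so that all inequalities of Definition 4 hold with margin $\gamma$ at the positive endpoints of these intervals.

*Step 2: splicing.* Let $N$ be large, $L_j=\lceil N^{\theta_j}\rceil$, and $P$ a large constant. With $\varphi_L$ as in Section B.2, define

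$$F_{\zeta,j}=1-(1-\varphi_{L_j}^P)^P,\qquad K^{[N]}=K^0+\sum_{\zeta\in Z}\sum_{j=1}^sF_{\zeta,j}\left(K^{\zeta,j}-K^{\zeta,j-1}\right).$$

This is a causal response, with a corresponding matrix $Q^{[N]}$. Its rows with $a_i=-\infty$ vanish.

Write $\omega=|z-\zeta|$. On $|z|\le1$ we have $|\varphi_L|\le\min(1,2/(L\omega))$ and $|1-\varphi_L|\le L\omega$. Consequently

$$\|F_{\zeta,j}\|_1=O(1),\qquad F_{\zeta,j}=O((L_j\omega)^{-P}),\qquad 1-F_{\zeta,j}=O((L_j\omega)^P).$$

For slow $i$ with finite degree, put $\tilde K_i=K_i^{[N]}-K_i^0$ if $a_i=0$, and $\tilde K_i=K_i^{[N]}$ otherwise. We claim that, for all $n>N$,

$$\sum_{N\le j<\min(2N,n)}\bigl|\tilde K_i[n-1-j]\bigr|^2=O(n^{2a_i-2\gamma}), \tag{3}$$

with a constant independent of $N$.

We first bound the $L^2$ norm of $\tilde K_i$ on the circle $|z|=1-1/n$. Away from $Z$, the function $\tilde K_i$ is $O(1)$ if $a_i>0$, and $O(L_1^{-P})$ otherwise. Both are $O(N^{a_i-\gamma})$ for large $P$.

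Near $\zeta\in Z$, set $F_{\zeta,0}=1$ and $F_{\zeta,s+1}=0$. Then

$$K_i^{[N]}=\sum_{j=0}^s(F_{\zeta,j}-F_{\zeta,j+1})K_i^{\zeta,j}+O(L_1^{-P}).$$

Put $L_0=1$ and $L_{s+1}=n$, and note that $\omega\ge1/n$. A non-zero $j$-th term, with $v=\operatorname{ord}_\zeta K_i^{\zeta,j}$, is

$$O\left(\omega^v\min\{1,(L_j\omega)^{-P},(L_{j+1}\omega)^P\}\right).$$

Sum over dyadic ranges of $\omega$, using $2v+1\neq0$ and $P>|v|+1$. The $L^2$ norm of this term is $O(L_j^{-v-1/2}+L_{j+1}^{-v-1/2})$.

For $j\ge1$, validity at both endpoints bounds this by $O(N^{a_i-\gamma}+n^{a_i-\gamma})$. For $j=0$ there are three cases:

- If $a_i>0$, the same bound holds, because $1\le N^{a_i-\gamma}$.
- If $a_i<0$, the term is zero.
- If $a_i=0$, then in $\tilde K_i$ the term becomes $-F_{\zeta,1}K_i^0$, whose norm is $O(L_1^{-1/2})=O(N^{-\gamma})$.

By Parseval's identity,

$$\sum_{l\le n}|\tilde K_i[l]|^2=O(N^{2a_i-2\gamma}+n^{2a_i-2\gamma}).$$

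This proves (3) if $a_i>0$ or $n\le4N$.

Now let $a_i\le0$ and $n>4N$. Then $\tilde K_i$ has no pole in the closed unit disc. Indeed, the factors with $j<s$ vanish to order $P$ at $\zeta$, and $\operatorname{ord}_\zeta K_i^{\zeta,s}\ge0$ by validity at $\theta=1$.

So for large $N$, $\tilde K_i$ is analytic on $|z|\le1+1/L_s$. On the boundary of this disc the filters are $O(1)$, and hence $\tilde K_i$ is $N^{O(1)}$. Cauchy's estimate gives

$$|\tilde K_i[l]|\le N^{O(1)}(1+1/L_s)^{-l}.$$

The indices in (3) satisfy $l\ge n/2$, and $L_s=O(n^{\theta_s})$ with $\theta_s<1$. The sum is therefore smaller than every power of $n$. This completes the proof of (3).

For fast $i$, define $\psi_i$ as follows. If $k_i\ge1$, let $z_i=\rho_i$ and $\psi_i(l)=(l+1)^{k_i-1}z_i^{-l}$. If $k_i=0$, choose $z_i\in(\rho_i,1)$ below the moduli of all poles of $K_i^0$, and let $\psi_i(l)=z_i^{-l}$.

By B2, $K_i^0[l]=O(\psi_i(l))$. The coefficients of $K_i^{[N]}-K_i^0$ grow at most polynomially, uniformly in $N$. Thus

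$$K_i^{[N]}[l]=O(\psi_i(l))\quad\text{uniformly in }N. \tag{4}$$

Replace all coefficients of $Q^{[N]}$ and $K^{[N]}$ by their real parts. This preserves (3) and (4).

*Step 3: the scheduler.* Add witnesses of L1 and L2 to the run given by C1, and rescale to $t=1$. This gives a surviving noise-free run $(x^*,u^*)$ and a constant $c>0$ such that, for large $n$,

$$w_i^*(n)\ge\begin{cases}c\,\psi_i(n)&\text{if } i\text{ is fast},\\ c\,n^{a_i}&\text{if }a_i\ge0,\\ c\,n^{a_i-\gamma/4}&\text{if }-\infty<a_i<0.\end{cases}$$

Number the iterations from a large power of two $N_0$, and start in $x^*_{N_0}$. Let $N(j)$ be the largest power of two not exceeding $j$. The demon plays

$$u_n=u_n^*+\sum_{j=N_0}^{n-1}Q^{[N(j)]}[n-1-j]\,r_j .$$

By linearity,

$$w(n)=w^*(n)+\sum_{j=N_0}^{n-1}K^{[N(j)]}[n-1-j]\,r_j .$$

We bound the random part row by row.

- *Rows with $a_i=-\infty$.* The random part is zero.
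- *Fast rows.* By (4), it is $O(\psi_i(n))\sum_{j\ge N_0}z_i^j|r_j|$. The last sum tends to 0 in probability as $N_0\to\infty$.
- *Slow rows of finite degree.* By (3), the contribution of the $\tilde K_i$ is a sum of independent centred terms whose squared coefficients add up to $O(n^{2a_i-2\gamma}\log n)$. By the Marcinkiewicz–Zygmund inequality, its $2l$-th moment is at most a constant times the $l$-th power of this bound. For large $l$, Markov's inequality shows that it exceeds $n^{a_i-\gamma/2}$ in absolute value with probability $O(n^{-2})$. These probabilities sum to $O(1/N_0)$.
- *The remaining term when $a_i=0$.* This is $\sum_jK_i^0[n-1-j]r_j$. It vanishes for a strong base response. Otherwise $\|K_i^0\|_1<\infty$ by B3. For bounded noise $\sigma r$, the term is then below $c/2$ in absolute value once $\sigma$ is small, since $c$ does not depend on $\sigma$.

So with probability tending to 1 as $N_0\to\infty$, every slack that is affected by the noise stays strictly positive forever. The other slacks equal those of $w^*$. Hence the run survives with positive probability. ∎

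## C Proofs for Section 5

**Proof of Theorem 4(1).** If one of C1–C3 fails, take $\sigma^*=0$, by Theorem 3(1). Otherwise $D$ is a base response, since it is the only response.

Let $I=\{i:a_i=0,\ D_i\ne0\}$, and for $i\in I$ put

$$\beta_i=\sum_{l\ge0}\ \max_{v\in\operatorname{supp}r}\left(-D_i[l]\,v\right).$$

Each summand is non-negative, and some summand is positive. The series converges geometrically by B3, so $\beta_i$ is a computable positive real.

For $b\in\mathbb R^I$, let $\mathcal L[b]$ be the noise-free loop with the additional constraints $w_i\ge b_i$. Inequalities between vectors are meant in every coordinate.

*Claim 1. If $\mathcal L[b]$ has a surviving run for some $b>\sigma\beta$, then $\mathcal L$ is not a.s. terminating under $\sigma r$.*

Let $w^b$ be the slack of that run. In Step 3 of Section B.3, replace $w^*$ by $(1-\eta)w^b+\eta w^*$, where $\eta>0$ is so small that $(1-\eta)b>\sigma\beta$. For $i\in I$, the noise contributes at least $-\sigma\beta_i$, so these slacks stay positive. The other rows are bounded as before.

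*Claim 2. If $\mathcal L$ is not a.s. terminating under $\sigma r$, then $\mathcal L[b]$ has a surviving run for every $b<\sigma\beta$.*

The proof of Lemma 5 gives a state with positive survival probability whose noise-free run also survives. Let $\bar w$ be the slack of the latter. Then

$$w_i(n)=\bar w_i(n)+\sigma\sum_{l<n}D_i[l]\,r_{n-1-l}.$$

Let $i\in I$. For some $L$, a suitable pattern of the last $L$ samples makes the noise term smaller than $-b_i$, whatever the older samples are. Suppose that $\bar w_i(n)<b_i$ for infinitely many $n$. Among these times, choose infinitely many whose windows of length $L$ are disjoint. The pattern then occurs in one of them almost surely, and the run terminates. This is a contradiction. So $\bar w_I\ge b$ eventually, and a time shift proves the claim.

Define

$$\sigma^*=\sup\{\sigma\ge0:\mathcal L[\sigma\beta]\text{ has a surviving run}\}.$$

If $\sigma<\sigma^*$, some rational $b>\sigma\beta$ satisfies the hypothesis of Claim 1. If $\sigma>\sigma^*$, some rational $b<\sigma\beta$ gives a loop $\mathcal L[b]$ with no surviving run, so $\mathcal L$ is a.s. terminating by Claim 2.

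The algorithm searches in parallel for a rational $b$ of either kind. Strict comparisons with $\sigma\beta$ are semi-decidable, and survival in $\mathcal L[b]$ is decidable by Remark 1. By the two claims, any answer it returns is correct, and it halts whenever $\sigma\ne\sigma^*$. ∎
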